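\documentclass[runningheads,a4paper]{llncs}
\usepackage{amssymb,amsmath}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\wt}{\mathit{wt}}
\newcommand{\val}{\mathit{val}}
\newcommand{\SUM}{\operatorname{sum}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Heading}[1]{\paragraph{\normalfont\bfseries #1}}

\begin{document}

\title{The Complexity of Mean-Payoff Automaton Expressions: A Pigeonhole Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Mean-Payoff Automaton Expressions: A Pigeonhole Proof}
\institute{}
\maketitle

\begin{abstract}
A deterministic mean-payoff automaton maps an infinite word to the long-run average of the weights along its run. Mean-payoff automaton expressions combine such automata by $\max$, $\min$ and $\SUM$. Velner proved that emptiness, universality, inclusion and equivalence for these expressions are PSPACE-complete, and that the distance between two expressions is computable in polynomial space.

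We give a short proof of this theorem that uses no linear programming and no polyhedral geometry, and that treats the three operators alike. Its main step is a pigeonhole argument: a long witness for the value of an expression splits into two shorter witnesses, one of which is at least as good. This shows at once that the maximum value exists, is a rational of polynomial size, and can be computed in polynomial space.
\end{abstract}

\section{Introduction}

A quantitative language~\cite{CDH} gives each infinite behavior of a system a real value, such as its average energy consumption. The usual questions about automata then become numerical. One asks whether some behavior reaches a threshold, whether all of them do, whether one language is bounded by another or equal to it, and how far apart two languages are.

Chatterjee, Doyen, Edelsbrunner, Henzinger and Rannou~\cite{CDEHR} introduced \emph{mean-payoff automaton expressions} and solved all these problems for them by computational geometry. Velner~\cite{Velner} showed that the decision problems are PSPACE-complete and that the distance is computable in polynomial space. His is the only earlier proof of the upper bound that we know of. An analogous theorem for finite words, where no limits arise, was proved in~\cite{FMR} using reversal-bounded counter machines.

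Velner's proof solves four emptiness problems in turn: for lim-sup conditions, for lim-inf conditions, for both together, and for $\max$-free expressions. The outcome is a linear program with doubly exponentially many variables. Linear programming theory shows that it has a sparse optimal solution and an optimum of small bit size. The algorithm guesses the support of a solution and solves the remaining program, and a further recursion eliminates $\max$.

The proof given here is simpler in two ways. First, it works directly with an arbitrary expression, so the four intermediate problems, the translation into inequalities and the elimination of $\max$ all disappear. Second, one application of the pigeonhole principle replaces all the linear programming. The algorithm only walks along cycles, adds up weights and evaluates the expression. The only results we import are Savitch's theorem and, for the lower bound, Kozen's theorem on intersections of automata.

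For an expression with $k$ automata, a \emph{witness} is an integer matrix $Z$ that records the weights of $k$ collections of cycles, all of the same total length $n$. Its value is $\Phi(Z)/n$, where $\Phi$ is read off the expression. Witness values are values of words, and they approximate the value of every word. If $n$ exceeds an exponential bound, the pigeonhole principle gives $Z=Z'+Z''$, where both parts are witnesses and are almost proportional to $Z$. Then $\Phi(Z')+\Phi(Z'')-\Phi(Z)$ has absolute value less than $1$. It is an integer, so it is zero, and one of the two parts is at least as good as $Z$.

Several ingredients come from earlier work, and we reprove what we need. Lemmas~\ref{lem:towitness} and~\ref{lem:toword} are a finite form of the description in~\cite{CDEHR} of mean-payoff vectors as coordinatewise minima of convex combinations of cycle averages; see also~\cite{ADMW} on the limit points of averages. Multisets of cycles, their repetition $t$ times in round $t$, the on-the-fly simulation of the product and the hardness reduction are all used in~\cite{Velner}. Our contribution is the splitting step, Lemma~\ref{lem:split}, and its use in place of linear programming. Its pigeonhole argument is patterned on Steinitz-lemma arguments in integer programming~\cite{EW,EHK}, with plain rounding in place of the Steinitz lemma. Using integrality to turn a close approximation into an exact statement is a familiar device of Diophantine approximation, as in~\cite{FT}; related arguments prove piecewise linearity in~\cite{KT,Lazic}.

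Section~\ref{sec:defs} gives the definitions. Section~\ref{sec:max} computes the maximum value of an expression, and Section~\ref{sec:main} derives the main theorem.

\section{Mean-Payoff Automaton Expressions}\label{sec:defs}

The definitions are those of~\cite{CDEHR,Velner}.

\Heading{Weighted automata.}
A \emph{quantitative language} over a finite nonempty alphabet $\Sigma$ is a function $\Sigma^\omega\to\R$. A \emph{weighted automaton} $A$ is a complete deterministic finite automaton over $\Sigma$ with no acceptance condition and with a rational weight on each transition. If its run on a word $w$ has weights $v_1,v_2,\dots$, we put
\[
\underline{A}(w)=\liminf_{m\to\infty}\frac{v_1+\dots+v_m}{m},
\qquad
\overline{A}(w)=\limsup_{m\to\infty}\frac{v_1+\dots+v_m}{m}.
\]
Neither limit changes when a finite prefix of the weight sequence is deleted.

\Heading{Expressions.}
Expressions are generated by the grammar
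\[
E::=\underline{A}\mid\overline{A}\mid\max(E,E)\mid\min(E,E)\mid\SUM(E,E).
\]
We call $\underline{A}$ a \emph{lim-inf atom} and $\overline{A}$ a \emph{lim-sup atom}. The operators act pointwise, and we identify an expression with its quantitative language. Numerators and denominators are written in binary.

Negating all weights, exchanging $\min$ with $\max$, and exchanging the two kinds of atoms turns $E$ into an expression for $-E$. Thus $E_1-E_2$ is also given by an expression of linear size.

\Heading{Decision problems and distance.}
Given $E$ and $\nu\in\Q$, the \emph{emptiness} problem asks whether $E(w)\ge\nu$ for some $w$, and the \emph{universality} problem asks whether this holds for every $w$. Given $E_1$ and $E_2$, \emph{inclusion} asks whether $E_1\le E_2$ pointwise, and \emph{equivalence} asks whether $E_1=E_2$ pointwise. Their \emph{distance} is $\sup_w|E_1(w)-E_2(w)|$.

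\section{PSPACE Algorithm for the Maximum Value of an Expression}\label{sec:max}

We first define witnesses and relate them to words. We then show that short witnesses suffice, and finally search for them in polynomial space.

Fix an expression $E$. We may assume that its weights are integers: multiplying all weights by the product of their denominators takes polynomial time and multiplies $E$ by the same positive factor. Let $e_1,\dots,e_k$ be the occurrences of atoms in $E$, and let $A_1,\dots,A_k$ be their automata. Then
\[
E(w)=F(e_1(w),\dots,e_k(w)),
\]
where $F$ is a term over $\max$, $\min$ and $+$ in which each variable occurs once.

Let $\A=A_1\times\dots\times A_k$ be the synchronous product, and let $N$ be its number of states. Each transition of $\A$ has a weight in $\Z^{k+1}$, with coordinates numbered $0,\dots,k$. Coordinate $0$ is always $1$, and coordinate $i\ge1$ is the weight in $A_i$. The weight $\wt(\pi)$ of a finite path is the sum over its transitions, so its coordinate $0$ is the length $|\pi|$. The \emph{average} of $\pi$ is $\wt(\pi)/|\pi|$. We write $\norm{\cdot}$ for the largest absolute value of an entry of a vector or matrix, and $W\ge1$ for the largest norm of a transition weight.

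\subsection{Witnesses}

A \emph{cycle} is a nonempty closed path, not necessarily simple. A \emph{component} is a strongly connected component of $\A$ that is reachable from the initial state. For a component $S$, let $M(S)\subseteq\Z^{k+1}$ be the set of finite sums of weights of cycles in $S$. The cycles in a sum may repeat and need not meet.

\begin{definition}
A \emph{witness of length} $n\ge1$ is a matrix $Z$ with rows $0,\dots,k$ and columns $Z_1,\dots,Z_k$, such that all columns lie in $M(S)$ for one component $S$, and all entries of row $0$ equal $n$.
\end{definition}

The columns describe $k$ behaviors between which a word can alternate. A lim-inf atom will see the worst of them, and a lim-sup atom the best. Accordingly, for any real matrix $Z$ of this shape, put
\[
\Phi(Z)=F(y_1(Z),\dots,y_k(Z)),\qquad
y_i(Z)=\begin{cases}
\min_j Z_{ij}&\text{if $e_i$ is a lim-inf atom,}\\
\max_j Z_{ij}&\text{if $e_i$ is a lim-sup atom.}
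\end{cases}
\]
The following properties are immediate by induction on $F$.
\begin{description}
\item[(P1)] $\Phi(\theta Z)=\theta\,\Phi(Z)$ for every real $\theta\ge0$.
\item[(P2)] Changing each argument of $F$ by at most $\epsilon$ changes $F$ by at most $k\epsilon$. Hence $|\Phi(Y)-\Phi(Z)|\le k\norm{Y-Z}$.
\item[(P3)] If $Z$ has integer entries, then $\Phi(Z)$ is an integer.
\end{description}
The \emph{value} of a witness $Z$ of length $n$ is $\val(Z)=\Phi(Z)/n=\Phi(Z/n)$.

\begin{example}
Over $\{a,b\}$, let $A_1$ and $A_2$ be the one-state automata that count the letters $a$ and $b$ respectively, and let $E=\SUM(\overline{A_1},\overline{A_2})$. The two loops of $\A$ give a witness of length $1$ with columns $(1,1,0)$ and $(1,0,1)$. Its value is $2$, which is the value of a word that alternates between rapidly growing blocks of $a$ and of $b$. Every ultimately periodic word has value $1$.
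\end{example}

\subsection{Witnesses and infinite words}

\begin{lemma}\label{lem:towitness}
For every word $w$ and every $\epsilon>0$, some witness $Z$ satisfies $|\val(Z)-E(w)|\le k\epsilon$.
\end{lemma}

\begin{proof}
The run of $\A$ on $w$ has a suffix $\rho$ that stays in one component $S$. Close the first $m$ transitions of $\rho$ into a cycle $c_m$ in $S$ by adding fewer than $N$ transitions, and let $x(m)$ be the average of $c_m$. The added transitions change the average by at most $2NW/m$. So $e_i(w)$ equals $\liminf_m x_i(m)$ for a lim-inf atom, and $\limsup_m x_i(m)$ for a lim-sup atom.

For all large $m$ we therefore have $x_i(m)\ge e_i(w)-\epsilon$ for every lim-inf atom, and $x_i(m)\le e_i(w)+\epsilon$ for every lim-sup atom. Among these $m$ choose, for each $j\in\{1,\dots,k\}$, an $m_j$ with $|x_j(m_j)-e_j(w)|\le\epsilon$. The matrix $X$ with columns $x(m_1),\dots,x(m_k)$ then satisfies $|y_i(X)-e_i(w)|\le\epsilon$ for all $i$. By (P2), $|\Phi(X)-E(w)|\le k\epsilon$.

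Let $n$ be a common multiple of the lengths $|c_{m_j}|$. Column $j$ of $nX$ is the weight of $n/|c_{m_j}|$ copies of $c_{m_j}$. So $nX$ is a witness of length $n$ and value $\Phi(X)$. \qed
\end{proof}

\begin{lemma}\label{lem:toword}
For every witness $Z$, some word $w$ satisfies $E(w)=\val(Z)$.
\end{lemma}

\begin{proof}
Let $Z$ have length $n$ and component $S$, and fix $q\in S$. Write each column $Z_j$ as the total weight of a list of cycles in $S$, and fix a cycle from $q$ to $q$ that visits all states of $S$. Inserting into it $t$ repetitions of each cycle of the $j$th list gives a cycle $c(j,t)$ from $q$ to $q$ of weight $tZ_j+O(1)$. The implied constants in this proof depend only on $\A$ and these fixed cycles.

For $t\ge1$ put $j_t=1+(s\bmod k)$, where $s$ is the least positive integer with $t\le s!$. Let $w$ be the label of a run that goes to $q$ and then follows
\[
\rho=c(j_1,1)\,c(j_2,2)\,c(j_3,3)\cdots.
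\]
The $T$th cycle has length $O(T)$. So a prefix of $\rho$ that ends in this cycle has weight $\sum_{t\le T}tZ_{j_t}+O(T)$, and in particular length $n(1+\dots+T)+O(T)$. Its average is
\[
\sum_{t=1}^{T}\frac{t}{1+\dots+T}\cdot\frac{Z_{j_t}}{n}\;+\;O(1/T).
\]
The sum is a weighted mean of the columns of $Z/n$, so its coordinate $i$ lies between $\min_jZ_{ij}/n$ and $\max_jZ_{ij}/n$.

For $T=s!$, the first $T/s$ coefficients add up to at most $1/s$, and all remaining terms use column $1+(s\bmod k)$. Hence every column of $Z/n$ is a limit point of the prefix averages. In coordinate $i$, their limit inferior is therefore exactly $\min_jZ_{ij}/n$, and their limit superior is exactly $\max_jZ_{ij}/n$. Thus $e_i(w)=y_i(Z/n)$ for all $i$, and $E(w)=\Phi(Z/n)$. \qed
\end{proof}

\subsection{Splitting a long witness}

Put
\[
R=(2NW+1)^{k+2},\qquad H=(4kR)^{k(k+1)}.
\]
Since $k$, $\log N$ and $\log W$ are polynomial in the size of $E$, so is $\log H$.

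\begin{lemma}\label{lem:split}
Every witness $Z$ of length $n>H$ is a sum $Z'+Z''$ of two shorter witnesses with $\Phi(Z)=\Phi(Z')+\Phi(Z'')$. One of the two has value at least $\val(Z)$.
\end{lemma}

\begin{proof}
Let $S$ be a component for $Z$, and let $B$ be the set of weights of the simple cycles in $S$. These are integer vectors of norm at most $NW$, so $|B|\le(2NW+1)^{k+1}$. Every cycle decomposes into simple cycles, so $Z_j=\sum_{b\in B}m_{jb}\,b$ with integers $m_{jb}\ge0$.

For $t=1,\dots,n$, round $\frac tnZ$ to the integer matrix $Y(t)$ with columns
\[
Y_j(t)=\sum_{b\in B}\Big\lfloor\frac tn\,m_{jb}\Big\rfloor\,b.
\]
The error $D(t)=Y(t)-\frac tnZ$ has norm at most $|B|NW<R$. Cut $[-R,R)$ into $4kR$ half-open intervals of length $1/(2k)$. Doing this for each of the $k(k+1)$ entries sorts the $n$ errors into $H$ boxes. As $n>H$, there are $1\le s<t\le n$ with $\norm{D(t)-D(s)}<1/(2k)$. Put
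\[
\theta=\frac{t-s}{n}\in(0,1),\qquad Z'=Y(t)-Y(s),\qquad Z''=Z-Z'.
\]
Then $Z'-\theta Z=D(t)-D(s)$, and so
\begin{equation}\label{eq:close}
\norm{Z'-\theta Z}=\norm{Z''-(1-\theta)Z}<\frac1{2k}.
\end{equation}

Both parts are witnesses. Indeed, $\lfloor tm_{jb}/n\rfloor-\lfloor sm_{jb}/n\rfloor$ is an integer between $0$ and $m_{jb}$, so the columns of $Z'$ and $Z''$ lie in $M(S)$. By~\eqref{eq:close}, each entry in row $0$ of $Z'$ is an integer at distance less than $1$ from $\theta n=t-s$, and hence equals $\theta n$. So $Z'$ has length $\theta n$ and $Z''$ has length $(1-\theta)n$.

By (P1), (P2) and~\eqref{eq:close},
\[
|\Phi(Z')-\theta\,\Phi(Z)|<\tfrac12
\qquad\text{and}\qquad
|\Phi(Z'')-(1-\theta)\,\Phi(Z)|<\tfrac12.
\]
Thus $\Phi(Z')+\Phi(Z'')-\Phi(Z)$ has absolute value less than $1$. By (P3) it is an integer, so it is $0$. Dividing by $n$ gives
$\val(Z)=\theta\,\val(Z')+(1-\theta)\,\val(Z'')$, which proves the last claim. \qed
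\end{proof}

\subsection{The algorithm}

\begin{theorem}\label{thm:max}
The expression $E$ attains a maximum value $\mu(E)$, which is the largest value of a witness of length at most $H$. It is a rational number with polynomially many bits, and it is computable in polynomial space.
\end{theorem}

\begin{proof}
Call a witness \emph{short} if its length is at most $H$. Witnesses exist by Lemma~\ref{lem:towitness}, and repeated use of Lemma~\ref{lem:split} turns any witness into a short one of at least the same value. Short witnesses are integer matrices of norm at most $WH$, so there are finitely many. Let $\mu$ be their largest value. Then no witness has value above $\mu$, so Lemma~\ref{lem:towitness} gives $E(w)\le\mu$ for every $w$. Lemma~\ref{lem:toword} gives a word with $E(w)=\mu$. Moreover, (P2) and $\Phi(0)=0$ show that
\begin{equation}\label{eq:fraction}
\mu=a/n\quad\text{for some integers $1\le n\le H$ and $|a|\le kWH$.}
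\end{equation}

Given $E$ and $\nu\in\Q$, the following nondeterministic procedure tests whether $\mu\ge\nu$.
\begin{enumerate}
\item Guess $n\in\{1,\dots,H\}$ and a state $q$ of $\A$, and check that $q$ is reachable. Set $Z=0$.
\item For each $j=1,\dots,k$, repeat the following while $Z_{0j}<n$. Guess a state $p$ and check that $p$ and $q$ are reachable from each other. Then guess a cycle from $p$ to $p$, one transition at a time, adding each weight to $Z_j$. Reject as soon as $Z_{0j}>n$.
\item Accept if and only if $\Phi(Z)\ge\nu n$.
\end{enumerate}
The matrices that can reach step 3 are exactly the short witnesses, so the procedure is correct.

The product $\A$ is never constructed. Its states are $k$-tuples, its transitions are looked up in $A_1,\dots,A_k$, and reachability is checked by guessing fewer than $N$ transitions one at a time. The procedure stores a constant number of states and $O(k^2)$ integers of polynomial bit length. By Savitch's theorem, $\mathrm{NPSPACE}=\mathrm{PSPACE}$~\cite{Savitch}, the test can be made deterministic in polynomial space. To compute $\mu$, run it on each fraction of the form~\eqref{eq:fraction}, reusing the space, and keep the largest fraction that passes. \qed
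\end{proof}

\section{The Complexity of the Decision Problems and the Distance}\label{sec:main}

The upper bounds now follow by computing maximum values, and one reduction gives all four lower bounds.

\begin{theorem}[Velner~\cite{Velner}]
Emptiness, universality, inclusion and equivalence for mean-payoff automaton expressions are PSPACE-complete. The distance between two expressions is computable in polynomial space.
\end{theorem}

\begin{proof}
\emph{Upper bounds.} By Theorem~\ref{thm:max}, maximum values are attained and computable in polynomial space. Some word has $E(w)\ge\nu$ iff $\mu(E)\ge\nu$, and every word has $E(w)\ge\nu$ iff $\mu(-E)\le-\nu$. The inclusion $E_1\le E_2$ holds iff $\mu(E_1-E_2)\le0$. The distance is the larger of $\mu(E_1-E_2)$ and $\mu(E_2-E_1)$, and equivalence holds iff the distance is $0$.

\emph{Lower bounds.} Kozen~\cite{Kozen} proved that it is PSPACE-complete to decide whether a given list $D_1,\dots,D_k$ of complete deterministic finite automata over a common alphabet accepts a common finite word. Given such a list, add a new letter $\#$. Let $A_i$ simulate $D_i$ with weight $0$ until the first $\#$, on which it moves with weight $0$ to one of two sinks. If $D_i$ was in an accepting state, it moves to a sink whose loops all have weight $1$. Otherwise it moves to a sink whose loops all have weight $0$.

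Let $E=\min(\underline{A_1},\dots,\underline{A_k})$. Then $E(w)=1$ if $w$ contains $\#$ and all the $D_i$ accept the prefix before the first $\#$, and $E(w)=0$ otherwise. Let $E_0$ be an atom whose weights are all $0$. Each of the following statements holds exactly when the $D_i$ accept no common word:
\begin{itemize}
\item no word has $E(w)\ge1$;
\item every word has $-E(w)\ge0$;
\item $E\le E_0$;
\item $E=E_0$.
\end{itemize}
The construction takes polynomial time and PSPACE is closed under complement, so all four problems are PSPACE-hard. \qed
\end{proof}

\section{Conclusion and Future Work}

The upper bound uses only that $F$ is positively homogeneous, Lipschitz, integral on integer points and easy to evaluate. It therefore also covers expressions with shared subexpressions. For a circuit with $g$ binary gates, the Lipschitz constant $k$ in (P2) becomes $2^g$, the intervals in Lemma~\ref{lem:split} get length $2^{-g-1}$, and $\log H$ remains polynomial. We have not optimized the bound $\log H=O(k^3\log(2NW))$, and it would be interesting to determine how long a shortest optimal witness can be.

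\end{document}
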